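\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\avg}{\mathop{\mathbb{E}}}
\newcommand{\condex}[2]{\mathbb{E}({#1}\vert{#2})}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\ultra}[1]{\mathsf{#1}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lp}{\mathrm{L}}
\newcommand{\cont}{\mathrm{C}}

\begin{document}

\title{Triangles in Quasirandom Groups via Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bergelson, Robertson and Zorin-Kranich that the popular side lengths of triangles in a dense subset of the square of a quasirandom group form a syndetic set.
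It uses only random sampling in Hilbert space, Gowers's mixing inequality and H\"older's inequality.
It applies to all sufficiently quasirandom finite groups and bounds the number of shifts polynomially.
Sampling also gives a short proof of the same authors' strong double recurrence theorem for minimally almost periodic groups, without the assumption of ergodicity.
\end{abstract}

\maketitle

\section{Introduction}

Gowers \cite{Gow08} showed that three dense subsets of a finite group contain about the expected number of solutions of $abc=1$ as soon as the group is \emph{$D$-quasirandom} for large $D$, meaning that its non-trivial complex representations all have dimension at least $D$.
It is natural to ask what quasirandomness says about the \emph{triangles} $\{(x,y),(x,gy),(gx,gy)\}$ introduced in \cite{BMZ97}.
For $A\subset G\times G$, the triangles in $A$ with side length $g$ are counted by
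\begin{equation}
\label{eqn:tau}
\tau(g)=\frac{|A\cap(1,g)^{-1}A\cap(g,g)^{-1}A|}{|G|^2}.
\end{equation}
Bergelson, Robertson and Zorin-Kranich \cite[Theorem~1.12]{BRZ17} proved that if $A$ has density at least $\alpha$ and $G$ is $D$-quasirandom, then $K$ right shifts of $\{g:\tau(g)>\alpha^4-\epsilon\}$ cover $G$.
Here $G$ ranges over a class of groups with the quasirandom ultraproduct property, such as the finite simple groups, and $D,K$ depend only on $\alpha$, $\epsilon$ and the class.
Their argument passes through ultraproducts, minimal idempotent ultrafilters and sated extensions.

The closest earlier work to ours is the finitary proof of Austin \cite[Theorem~D]{Aus16}.
It needs no assumption on the class, and gives $K=\exp(\epsilon^{-O(1)})$ and $D=\exp\exp(\epsilon^{-O(1)})$.
Austin decomposes $1_A$ in three ways using the weak regularity lemma of Frieze and Kannan \cite{FK99}, and must then show that the terms that are small in the corresponding box norms are negligible on a syndetic set.
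He also proves that the good side lengths have density close to $1$, which we do not reprove.
Zorin-Kranich \cite{Zor15} obtained a density result of this kind in higher dimensions, and strong bounds on the size of triangle-free sets were found in \cite{JLO24,JLLOS25}.

In this paper we prove the following form of the theorem.
It contains \cite[Theorem~1.12]{BRZ17} and saves one exponential in each of Austin's bounds.

\begin{theorem}
\label{thm:syndetic}
Fix $0<\alpha<1$ and $\epsilon>0$, and put $n=\lceil 25/\epsilon^2\rceil$.
If $G$ is a finite, $32^n$-quasirandom group and $A\subset G\times G$ satisfies $|A|\ge\alpha|G|^2$, then $G$ is a union of at most $n^3$ right shifts of
\[
\{g\in G:\tau(g)>\alpha^4-\epsilon\}.
\]
\end{theorem}

Exchanging the two coordinates of $A$ replaces $\tau(g)$ by $\tau(g^{-1})$.
The same statement therefore holds for left shifts, and for the reflected triangles $\{(x,y),(gx,y),(gx,gy)\}$.

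The main simplification is that syndeticity needs neither quasirandomness nor a decomposition of $1_A$.
In \emph{every} finite group, two rounds of random sampling show that $\tau$ is almost as large as its mean on a syndetic set (Proposition~\ref{prop:syndetic}).
It remains to bound a single number, the mean of $\tau$ (Proposition~\ref{prop:mean}).
For this we combine Gowers's inequality with an inequality of Chu \cite{Chu11}, following \cite{BRZ17,Aus16}, but one more round of sampling replaces the regularity lemma and the box norms.

In \cite{BRZ17} the result on triangles is derived from a recurrence theorem \cite[Theorem~1.9]{BRZ17}.
We do not need that theorem, but it is of independent interest and sampling shortens its proof too.
The original statement assumes that the joint action of $G\times G$ is ergodic, which turns out to be unnecessary.

\begin{theorem}
\label{thm:recurrence}
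Let $T_1,T_2$ be commuting, measure-preserving actions of a minimally almost periodic group $G$ on an arbitrary probability space $(X,\mathscr{B},\mu)$.
If $\ultra{p}$ is a minimal idempotent ultrafilter on $G$ and $f_0,f_1,f_2\ge 0$ are measurable, then
\[
\lim_{g\to\ultra{p}}\int f_0\cdot(f_1\circ T_1^g)\cdot(f_2\circ T_1^gT_2^g)\intd\mu
\ge\left(\int(f_0f_1f_2)^{1/4}\intd\mu\right)^4.
\]
\end{theorem}

Section~\ref{sec:tools} contains two standard lemmas and a change of variables.
Theorem~\ref{thm:syndetic} is proved in Sections~\ref{sec:syndetic} and~\ref{sec:mean}.
Sections~\ref{sec:map} and~\ref{sec:recurrence} are independent of these and serve only to prove Theorem~\ref{thm:recurrence}.
Both proofs use Chu's inequality, which is derived from H\"older's in the appendix.

\section{Sampling and mixing}
\label{sec:tools}

Until the end of Section~\ref{sec:mean} the group $G$ is finite, $\avg$ denotes a uniform average, and $\lp^2(G^k)$ is formed with the uniform probability measure.
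The first lemma is due to Maurey \cite{Pis81}.

\begin{lemma}
\label{lem:sampling}
Let $(v_h)_{h\in G}$ be vectors of norm at most $C$ in a Hilbert space.
For every $n\in\N$ there are $h_1,\dots,h_n\in G$ with $\|\frac1n\sum_i v_{h_i}-\avg_h v_h\|\le C/\sqrt n$.
\end{lemma}
\begin{proof}
Choose the $h_i$ independently and uniformly.
The vectors $v_{h_i}-\avg_h v_h$ are independent, have mean zero and have mean square norm at most $C^2$.
So their average has mean square norm at most $C^2/n$.
\end{proof}

The second lemma is the only place where quasirandomness enters.

\begin{lemma}[Gowers \cite{Gow08}]
\label{lem:gowers}
If $G$ is $D$-quasirandom and $u,v,w:G\to[0,1]$, then
\[
\Big|\avg_{abc=1}u(a)v(b)w(c)-\avg_{a,b,c}u(a)v(b)w(c)\Big|\le D^{-1/2}.
\]
\end{lemma}
\begin{proof}
Subtracting from $u$ its mean does not change the left side and keeps $\|u\|_2\le1$.
The left side then equals $|\langle Lw,v\rangle|$, where $L\phi(b)=\avg_c u((bc)^{-1})\phi(c)$ for $\phi:G\to\mathbb{C}$.
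The operator $L$ kills constants and turns left translations into right translations.
Each eigenspace of $L^*L$ with non-zero eigenvalue is thus invariant under left translations and orthogonal to the constants, so has dimension at least $D$.
Hence $D\|L\|^2\le\operatorname{tr}L^*L=\|u\|_2^2\le1$.
\end{proof}

We count triangles in the usual graph-theoretic coordinates \cite{Sol13}, written as in \cite{Zor15}.
Fix $A\subset G\times G$.
The map $(x,y,g)\mapsto(a,b,c)=(gy,\,y^{-1}x,\,x^{-1})$ is a bijection of $G^3$ with $abc=g$.
Under it, the values of $1_A$ at $(gx,gy)$, $(x,y)$ and $(x,gy)$ become
\[
P(a,b)=1_A(ab,a),\qquad Q(b,c)=1_A(c^{-1},(bc)^{-1}),\qquad R(a,c)=1_A(c^{-1},a).
\]
Writing $M(a,b)=\avg_c Q(b,c)R(a,c)$ and $\bar\tau=\avg_g\tau(g)$, we have
\begin{equation}
\label{eqn:coordinates}
\tau(g)=\avg_{abc=g}P(a,b)Q(b,c)R(a,c),\qquad \bar\tau=\avg_{a,b}P(a,b)M(a,b).
\end{equation}
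Note that on each of the sets $\{abc=g\}$ any two of the coordinates are uniformly distributed on $G^2$.

\section{Syndeticity in arbitrary finite groups}
\label{sec:syndetic}

\begin{proposition}
\label{prop:syndetic}
For every finite group $G$, every $A\subset G\times G$ and every $n\in\N$, at most $n^3$ right shifts of the set $S=\{g\in G:\tau(g)\ge\bar\tau-\sqrt{5/n}\}$ suffice to cover $G$.
\end{proposition}
\begin{proof}
The functions $v_h(a,b,c)=Q(b,ch)R(a,ch)$ lie in the unit ball of $\lp^2(G^3)$, and their average over $h$ is $M(a,b)$.
By Lemma~\ref{lem:sampling} there are $h_1,\dots,h_n$ such that $\Delta=\frac1n\sum_i v_{h_i}-M$ satisfies $\|\Delta\|_2^2\le1/n$.
By \eqref{eqn:coordinates} we have $\avg_{abc=g}Pv_h=\tau(gh)$ and $\avg_{abc=g}PM=\bar\tau$, so
\begin{equation}
\label{eqn:sigma}
\Big|\frac1n\sum_{i=1}^n\tau(gh_i)-\bar\tau\Big|^2=\Big|\avg_{abc=g}P\Delta\Big|^2\le\avg_{abc=g}\Delta^2=:\sigma(g).
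\end{equation}
The mean of $\sigma$ is $\|\Delta\|_2^2\le1/n$.
We sample again to show that $\sigma$ is small on a syndetic set.

Since $M=\avg_h v_h$, the function $\Delta$ is a linear combination of the $v_h$ whose coefficients have absolute values summing to at most $2$.
Squaring gives a finite sum
\[
\Delta(a,b,c)^2=\sum_s\lambda_s\,r_s(a,c)\,q_s(b,c),\qquad\sum_s|\lambda_s|\le4,
\]
where $r_s$ and $q_s$ take values in $\{0,1\}$.
The triples with product $gk$ are exactly the $(ga,\,a^{-1}kc^{-1},\,c)$ with $a,c\in G$.
Therefore
\[
\sigma(gk)=\sum_s\lambda_s\avg_{a,c}r_s(ga,c)\,q_s(a^{-1}kc^{-1},c)=\langle\xi_g,\eta_k\rangle,
\]
where $\xi_g,\eta_k\in\bigoplus_s\lp^2(G^2)$ have components $\operatorname{sgn}(\lambda_s)|\lambda_s|^{1/2}r_s(ga,c)$ and $|\lambda_s|^{1/2}q_s(a^{-1}kc^{-1},c)$ respectively.
Both vectors have norm at most $2$.
Lemma~\ref{lem:sampling}, applied to the $\eta_k$, gives $k_1,\dots,k_{n^2}$ such that for all $g\in G$ simultaneously
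\[
\frac1{n^2}\sum_{j=1}^{n^2}\sigma(gk_j)\le\avg_k\sigma(gk)+\frac2n\|\xi_g\|\le\frac5n.
\]
Given $g$, choose $j$ with $\sigma(gk_j)\le5/n$.
By \eqref{eqn:sigma} there is then an $i$ with $gk_jh_i\in S$.
Thus the sets $S(k_jh_i)^{-1}$ cover $G$.
\end{proof}

\section{The mean number of triangles}
\label{sec:mean}

We now cut $G$ into cells according to the neighborhoods of a few sampled vertices.
This way of producing partitions appears in work of Tao \cite{Tao07} and Ishigami \cite{Ish09} on graph regularity.

\begin{proposition}
\label{prop:mean}
If $G$ is $D$-quasirandom, then $\bar\tau\ge\tau(1)^4-n^{-1/2}-4^nD^{-1/2}$ for every $n\in\N$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:sampling} there are $c_1,\dots,c_n$ such that $M'(a,b)=\frac1n\sum_iQ(b,c_i)R(a,c_i)$ is within $n^{-1/2}$ of $M$ in $\lp^2(G^2)$.
Divide the elements $a\in G$ into at most $2^n$ cells $U$ according to the vector $(R(a,c_i))_i$, and the elements $b\in G$ into at most $2^n$ cells $V$ according to $(Q(b,c_i))_i$.
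Let $\tilde P,\tilde Q,\tilde R,\tilde M$ be obtained from $P,Q,R,M$ by averaging $a$ and $b$ over their cells, leaving $c$ fixed.
Put $W=\tilde P\tilde Q\tilde R$.

Among functions constant on each $U\times V$, the closest to $M$ is $\tilde M$.
Since $M'$ is such a function, $\|M-\tilde M\|_2\le n^{-1/2}$.
Also $\tilde M=\avg_c\tilde Q\tilde R$, because $Q$ does not involve $a$ and $R$ does not involve $b$.
Hence
\[
\avg_{a,b,c}W=\langle\tilde P,\tilde M\rangle=\langle P,\tilde M\rangle\le\bar\tau+n^{-1/2}.
\]
Next, $W$ is a sum of at most $4^n$ functions $1_U(a)1_V(b)w_{U,V}(c)$ with $0\le w_{U,V}\le1$, so Lemma~\ref{lem:gowers} gives
\[
\avg_{abc=1}W\le\avg_{a,b,c}W+4^nD^{-1/2}.
\]
Finally, any two coordinates identify the probability space $\{abc=1\}$ with $G^2$.
On this space $\tilde P$, $\tilde Q$ and $\tilde R$ are therefore conditional expectations of $P$, $Q$ and $R$.
By Lemma~\ref{lem:chu},
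\[
\tau(1)^4=\Big(\avg_{abc=1}(PQR)^{1/4}\Big)^4\le\avg_{abc=1}W.
\]
The three inequalities together prove the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:syndetic}]
We have $\tau(1)=|A|/|G|^2\ge\alpha$, and for $D=32^n$ we have $4^nD^{-1/2}=2^{-n/2}\le n^{-1/2}$.
By Proposition~\ref{prop:mean}, every $g$ in the set $S$ of Proposition~\ref{prop:syndetic} satisfies
\[
\tau(g)\ge\alpha^4-\frac{2+\sqrt5}{\sqrt n}>\alpha^4-\epsilon.\qedhere
\]
\end{proof}

\section{Minimally almost periodic groups}
\label{sec:map}

We turn to Theorem~\ref{thm:recurrence}.
From now on $G$ is a discrete group that is \emph{minimally almost periodic}: a bounded function on $G$ whose left translates are relatively compact in the supremum norm must be constant.
Functions and Hilbert spaces are real, and representations $\pi$ are orthogonal.
Applying the definition to $g\mapsto\langle\pi(g)v,v\rangle$ shows that
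\begin{equation}
\label{eqn:map}
\text{every vector with a relatively compact orbit is invariant.}
\end{equation}
Ultrafilters on $G$ are multiplied as in \cite{BRZ17}, so that $\lim_{g\to\ultra{p}*\ultra{q}}\phi(g)=\lim_{h\to\ultra{q}}\lim_{g\to\ultra{p}}\phi(gh)$.
Fix a \emph{minimal idempotent}, that is, an ultrafilter $\ultra{p}=\ultra{p}*\ultra{p}$ lying in a minimal right ideal of this semigroup $\beta G$.
The next lemma is known (see \cite[Theorem~2.2]{BM07} and \cite[Theorem~5.1]{BRZ17}), and we include a proof.

\begin{lemma}
\label{lem:ergodic}
For any representation $\pi$ of $G$, the weak limit of $\pi(g)$ along $\ultra{p}$ is the orthogonal projection onto the invariant vectors.
\end{lemma}
\begin{proof}
Write $\pi(\ultra{q})$ for the weak limit of $\pi(g)$ along $\ultra{q}$, so that $\pi(\ultra{q}*\ultra{r})=\pi(\ultra{q})\pi(\ultra{r})$.
Then $\pi(\ultra{p})$ is an idempotent contraction, hence an orthogonal projection, and it fixes the invariant vectors.
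Let $v$ be in its range and let $\ultra{q}\in\beta G$.
By minimality the right ideal $\ultra{p}*\ultra{q}*\beta G$ contains $\ultra{p}$, say $\ultra{p}*\ultra{q}*\ultra{r}=\ultra{p}$.
Taking adjoints gives $\pi(\ultra{r})^*\pi(\ultra{q})^*v=v$, so $\|\pi(\ultra{q})^*v\|=\|v\|$.
The weak convergence of $\pi(g^{-1})v$ to $\pi(\ultra{q})^*v$ along $\ultra{q}$ is therefore convergence in norm.
As $\ultra{q}$ was arbitrary, the orbit of $v$ is relatively compact, and $v$ is invariant by \eqref{eqn:map}.
\end{proof}

Let $\lambda$ range over the finitely supported probability measures on $G$, and put $\pi(\lambda)=\sum_g\lambda(g)\pi(g)$.
The vectors $\pi(\lambda)v$ all have the same projection onto the invariant vectors.
By the lemma this projection lies in their weak closure, which by convexity is their norm closure.
Thus
\begin{equation}
\label{eqn:convex}
v\text{ is orthogonal to the invariant vectors}\iff\inf_\lambda\|\pi(\lambda)v\|=0.
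\end{equation}

A \emph{system} is a probability space with commuting, measure-preserving actions $T_1,T_2$ of $G$.
Put $T_{12}^g=T_1^gT_2^g$.
For $i\in\{1,2,12\}$ let $\A_i$ be the $\sigma$-algebra of sets that are invariant up to null sets under every $T_i^g$.
We write $T_i^gf=f\circ T_i^{g^{-1}}$, which makes $T_i$ a representation with $T_i^gf\to\condex{f}{\A_i}$ weakly along $\ultra{p}$.
Note that $\condex{\cdot}{\A_2}$ commutes with both actions.

Any system may be replaced by its \emph{Gelfand model}, the spectrum of $\lp^\infty(X,\mu)$ with the induced Baire measure and actions.
There $X$ is compact Hausdorff, the actions are by homeomorphisms, $\mu$ has full support, and each element of $\lp^\infty(X,\mu)$ has a unique continuous representative, which we always use.
Almost everywhere inequalities between bounded functions then hold everywhere.
In particular, conditional expectation onto any sub-$\sigma$-algebra $\A$ is a positive operator on $\cont(X)$ fixing $1$.
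The Riesz representation theorem thus provides probability measures $\mu_x$, the \emph{conditional measures over $\A$}, with $\int f\intd\mu_x=\condex{f}{\A}(x)$ for all $f\in\cont(X)$ and all $x\in X$.

For ergodic systems the following lemma is contained in \cite[Section~7]{BRZ17}.

\begin{lemma}
\label{lem:independence}
In any system, if $u\in\lp^\infty(\A_1\vee\A_{12})$ and $v\in\lp^\infty(\A_2\vee\A_{12})$, then
\[
\condex{uv}{\A_{12}}=\condex{u}{\A_{12}}\,\condex{v}{\A_{12}}.
\]
\end{lemma}
\begin{proof}
Factors that are $\A_{12}$-measurable can be pulled out of both sides, so by linearity and density we may assume $u\in\lp^\infty(\A_1)$ and $v\in\lp^\infty(\A_2)$.
Put $\I=\A_1\cap\A_2\subset\A_{12}$.
For all such $u,v$ the function $\condex{u}{\A_2}$ is $T_1$-invariant, whence
\begin{equation}
\label{eqn:pairwise}
\condex{u}{\A_2}=\condex{u}{\I},\qquad\condex{uv}{\I}=\condex{u}{\I}\,\condex{v}{\I}.
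\end{equation}
It is enough to show that $z=\condex{uv}{\A_{12}}$ vanishes when $\condex{u}{\I}=0$.
Indeed, for general $u$ this gives $z=\condex{u}{\I}\condex{v}{\A_{12}}$, and the case $v=1$ identifies $\condex{u}{\I}$ with $\condex{u}{\A_{12}}$.

Pass to the Gelfand model and let $\mu_x$ be the conditional measures over $\I$.
Each is $T_{12}$-invariant, so $T_{12}$ defines a representation $\pi_x$ on $\lp^2(\mu_x)$.
For all $x$ and $\lambda$ we have
\begin{equation}
\label{eqn:fiber}
\|z\|_{\lp^2(\mu_x)}\le\|\pi_x(\lambda)(uv)\|=\|(\pi_x\otimes\pi_x)(\lambda)(u\otimes v)\|.
\end{equation}
The inequality is Jensen's, since $z=\condex{\sum_g\lambda(g)T_{12}^g(uv)}{\A_{12}}$.
The equality follows on squaring and applying \eqref{eqn:pairwise} to $T_{12}^gu\cdot T_{12}^hu$ and $T_{12}^gv\cdot T_{12}^hv$.

Since $T_{12}^gu=T_2^gu$ and $\condex{u}{\A_2}=0$, by \eqref{eqn:convex} there are $\lambda_n$ with
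\[
\int\|\pi_x(\lambda_n)u\|^2\intd\mu(x)=\Big\|\sum_g\lambda_n(g)T_2^gu\Big\|_{\lp^2(\mu)}^2\to0.
\]
By Fatou's lemma and \eqref{eqn:convex}, for almost every $x$ the vector $u$ is orthogonal to the invariant vectors of $\pi_x$.
Fix such an $x$.
An invariant vector of $\pi_x\otimes\pi_x$ is a Hilbert--Schmidt operator $K$ commuting with $\pi_x$.
As $K$ is compact, $Kv$ is invariant by \eqref{eqn:map}, so $\langle u\otimes v,K\rangle=\langle u,Kv\rangle=0$.
By \eqref{eqn:convex} the right side of \eqref{eqn:fiber} has infimum zero over $\lambda$.
Hence $\|z\|_{\lp^2(\mu_x)}=0$ for almost every $x$, and $z=0$.
\end{proof}

\section{Strong recurrence}
\label{sec:recurrence}

Compose the left-hand integrand in Theorem~\ref{thm:recurrence} with $T_{12}^{g^{-1}}$, and exchange the names of $f_0,f_2$ and of $T_1,T_2$.
The integral becomes $\int f_0\cdot T_1^gf_1\cdot T_{12}^gf_2\intd\mu$ in our present notation.
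By monotone convergence we may take the $f_i$ bounded, and we may work in the Gelfand model.
The limit to be estimated is then $\int f_1N\intd\mu$, where
\[
N=\lim_{g\to\ultra{p}}T_1^{g^{-1}}f_0\cdot T_2^gf_2
\]
weakly in $\lp^2(\mu)$.
The function $N$ plays the part of $M$ in Proposition~\ref{prop:mean}, and we again approximate it by sampling.

The samples are recorded in an extension of $X$.
Simplifying a system by extending it is an idea of Austin \cite{Aus10}; see also Host \cite{Hos09}.
The first two coordinates of our extension form the joining used in \cite[Section~6]{BRZ17}.
Taking infinitely many conditionally independent coordinates, a device familiar from the theory of joinings \cite{LPT00}, removes the need for satedness.

\begin{lemma}
\label{lem:extension}
There is a system $(Y,\nu,S_1,S_2)$ having $X$ as a factor in which the lift of $N$ is $\A_1\vee\A_2$-measurable.
\end{lemma}
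\begin{proof}
Let $\mu_x$ be the conditional measures over $\A_2$.
Give $Y=X\times X^\N$ coordinates $x_0,x_1,\dots$ and put
\[
\nu=\int\delta_x\times\mu_x^\N\intd\mu(x),\qquad
S_1=T_1\times T_{12}\times T_{12}\times\cdots,\qquad
S_2=T_2\times\mathrm{id}\times\mathrm{id}\times\cdots.
\]
These actions commute.
They preserve $\nu$ because $\int\prod_{j=0}^k\phi_j(x_j)\intd\nu=\int\prod_{j=0}^k\condex{\phi_j}{\A_2}\intd\mu$ for $\phi_j\in\cont(X)$.
The factor map is $x_0$.

Let $\nu_1$ be the law of $(x_0,x_1)$, and keep the name $S_1$ for the action $T_1\times T_{12}$ on $X^2$.
For $F=\sum_i\phi_i\otimes\psi_i$ in the algebraic tensor product $\cont(X)\otimes\cont(X)$ put $v_g(F)=\sum_iT_1^g\phi_i\cdot T_{12}^g\psi_i$.
By Lemma~\ref{lem:ergodic},
\[
\lim_{g\to\ultra{p}}\|v_g(F)\|_2^2=\lim_{g\to\ultra{p}}\sum_{i,j}\int\phi_i\phi_j\cdot T_2^g(\psi_i\psi_j)\intd\mu=\int F^2\intd\nu_1.
\]
Such $F$ are dense in $\lp^2(\nu_1)$, so there is a unique $w\in\lp^2(\nu_1)$ with $\langle w,F\rangle=\lim_{g\to\ultra{p}}\langle f_0,v_g(F)\rangle$ for all of them.
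Since $v_{gh}(F)=v_g(S_1^hF)$ and $\ultra{p}$ is idempotent, we have $\langle w,F\rangle=\lim_{h\to\ultra{p}}\langle w,S_1^hF\rangle$.
Thus $w$ is $S_1$-invariant by Lemma~\ref{lem:ergodic}.
Taking $F=\phi\otimes f_2$ with $\phi$ arbitrary shows that, almost everywhere,
\[
N(x)=\int w(x,x')f_2(x')\intd\mu_x(x').
\]
Given $x_0$, the square-integrable functions $w(x_0,x_j)f_2(x_j)$ with $j\ge1$ are therefore independent and identically distributed with mean $N(x_0)$.
Consequently
\[
\frac1n\sum_{j=1}^nw(x_0,x_j)f_2(x_j)\to N(x_0)\quad\text{in }\lp^2(\nu).
\]
Each $w(x_0,x_j)$ is $S_1$-invariant and each $f_2(x_j)$ is $S_2$-invariant, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recurrence}]
Lift all functions to $Y$, where $N$ is still the weak limit of $S_1^{g^{-1}}f_0\cdot S_2^gf_2$.
Put
\[
\tilde f_0=\condex{f_0}{\A_1\vee\A_{12}},\qquad
\tilde f_1=\condex{f_1}{\A_1\vee\A_2},\qquad
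\tilde f_2=\condex{f_2}{\A_2\vee\A_{12}}.
\]
For $u\in\lp^\infty(\A_1)$ and $v\in\lp^\infty(\A_2)$, Lemmas~\ref{lem:ergodic} and~\ref{lem:independence} give
\begin{align*}
\int Nuv\intd\nu
&=\lim_{g\to\ultra{p}}\int f_0u\cdot S_{12}^g(f_2v)\intd\nu
=\int\condex{f_0u}{\A_{12}}\,\condex{f_2v}{\A_{12}}\intd\nu\\
&=\int\condex{\tilde f_0u}{\A_{12}}\,\condex{\tilde f_2v}{\A_{12}}\intd\nu
=\int\tilde f_0\tilde f_2\,uv\intd\nu.
\end{align*}
By linearity and density we may replace $uv$ by $\tilde f_1$ at both ends.
Lemmas~\ref{lem:extension} and~\ref{lem:chu} now yield
\[
\int f_1N\intd\mu=\int\tilde f_1N\intd\nu=\int\tilde f_0\tilde f_1\tilde f_2\intd\nu\ge\left(\int(f_0f_1f_2)^{1/4}\intd\mu\right)^4.\qedhere
\]
\end{proof}

\appendix
\section{Chu's inequality}

The inequality and its proof are due to Chu \cite[Lemma~1.6]{Chu11}.
The version for distinct functions is from \cite[Lemma~A.1]{BRZ17}.

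\begin{lemma}
\label{lem:chu}
Let $f_0,f_1,f_2\ge0$ be bounded, measurable functions on a probability space, and let $\tilde f_i$ be the conditional expectation of $f_i$ onto an arbitrary sub-$\sigma$-algebra $\mathscr{B}_i$.
Then
\[
\int\tilde f_0\tilde f_1\tilde f_2\ge\left(\int(f_0f_1f_2)^{1/4}\right)^4.
\]
\end{lemma}
\begin{proof}
Put $\rho_i=f_i/\tilde f_i$ where $\tilde f_i>0$ and $\rho_i=0$ elsewhere.
Then $f_i=\tilde f_i\rho_i$ almost everywhere, and conditioning on $\mathscr{B}_i$ shows that $\int\rho_i\le1$.
Apply H\"older's inequality to the four factors in $(f_0f_1f_2)^{1/4}=(\tilde f_0\tilde f_1\tilde f_2)^{1/4}\rho_0^{1/4}\rho_1^{1/4}\rho_2^{1/4}$.
\end{proof}

\begin{thebibliography}{JLLOS25}

\bibitem[Aus10]{Aus10} T. Austin, \emph{On the norm convergence of non-conventional ergodic averages}, Ergodic Theory Dynam. Systems 30 (2010), 321--338.

\bibitem[Aus16]{Aus16} T. Austin, \emph{Ajtai--Szemer\'edi theorems over quasirandom groups}, in: Recent Trends in Combinatorics, Springer, 2016. arXiv:1503.08746.

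\bibitem[BM07]{BM07} V. Bergelson and R. McCutcheon, \emph{Central sets and a non-commutative Roth theorem}, Amer. J. Math. 129 (2007), 1251--1275.

\bibitem[BMZ97]{BMZ97} V. Bergelson, R. McCutcheon and Q. Zhang, \emph{A Roth theorem for amenable groups}, Amer. J. Math. 119 (1997), 1173--1211.

\bibitem[BRZ17]{BRZ17} V. Bergelson, D. Robertson and P. Zorin-Kranich, \emph{Triangles in Cartesian squares of quasirandom groups}, Combin. Probab. Comput. 26 (2017). arXiv:1410.5385.

\bibitem[Chu11]{Chu11} Q. Chu, \emph{Multiple recurrence for two commuting transformations}, Ergodic Theory Dynam. Systems 31 (2011), 771--792.

\bibitem[FK99]{FK99} A. Frieze and R. Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica 19 (1999), 175--220.

\bibitem[Gow08]{Gow08} W. T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. 17 (2008), 363--387.

\bibitem[Hos09]{Hos09} B. Host, \emph{Ergodic seminorms for commuting transformations and applications}, Studia Math. 195 (2009), 31--49.

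\bibitem[Ish09]{Ish09} Y. Ishigami, \emph{A simple regularization of graphs}, 2009. arXiv:0904.4927.

\bibitem[JLLOS25]{JLLOS25} M. Jaber, Y. P. Liu, S. Lovett, A. Ostuni and M. Sawhney, \emph{Quasipolynomial bounds for the corners theorem}, 2025. arXiv:2504.07006.

\bibitem[JLO24]{JLO24} M. Jaber, S. Lovett and A. Ostuni, \emph{Corners in quasirandom groups via sparse mixing}, 2024. arXiv:2411.02702.

\bibitem[LPT00]{LPT00} M. Lema\'nczyk, F. Parreau and J.-P. Thouvenot, \emph{Gaussian automorphisms whose ergodic self-joinings are Gaussian}, Fund. Math. 164 (2000), 253--293.

\bibitem[Pis81]{Pis81} G. Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. V, \'Ecole Polytechnique, 1981.

\bibitem[Sol13]{Sol13} J. Solymosi, \emph{Roth-type theorems in finite groups}, European J. Combin. 34 (2013). arXiv:1201.3670.

\bibitem[Tao07]{Tao07} T. Tao, \emph{A correspondence principle between (hyper)graph theory and probability theory, and the (hyper)graph removal lemma}, J. Anal. Math. 103 (2007), 1--45.

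\bibitem[Zor15]{Zor15} P. Zorin-Kranich, \emph{Corners over quasirandom groups}, 2015. arXiv:1507.00844.

\end{thebibliography}

\end{document}
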